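# Strongly asymptotically flat solutions to the algebraic-hyperbolic form of the constraints with the Kerr three-metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near Kerr solutions to the algebraic-hyperbolic form of the vacuum constraints are studied analytically and without symmetry assumptions. The three-metric is kept exactly equal to that of a Kerr–Schild slice. We prove that all small Cauchy data whose linearized mass deficit is positive, by a quadratic margin, yield global and strongly asymptotically flat solutions. The only free field altered is the trace free part of the tensorial projection of the extrinsic curvature. It is updated leaf by leaf by an explicit rule which does not affect the principal part of the equations. The sign condition is sharp to first order in a class specified below. If a constant rescaling of the metric is allowed, every small Cauchy datum is covered.

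## 1 Introduction

In the evolutionary formulations of Rácz [1] the vacuum constraints are integrated outward from a two-sphere. Nothing can be prescribed at infinity, so asymptotic flatness has to come from the choice of the freely specifiable fields. In the algebraic-hyperbolic formulation the entire three-metric is among these fields. This system is locally well posed near Schwarzschild data [2], but with unaltered free data its solutions were found not to be asymptotically flat in general [3].

Csukás and Rácz [4] traced the failure numerically to the monopole part of one constrained variable. For the parabolic-hyperbolic system they confirmed the remedy of Beyer, Frauendiener and Ritchie [5]. For the algebraic-hyperbolic system they kept the Schwarzschild metric and adjusted the trace free part of the tensorial projection of the extrinsic curvature. This gave only a weakly asymptotically flat numerical solution, for an axisymmetric perturbation of amplitude below $10^{-11}$. Later they obtained strongly asymptotically flat near Kerr solutions, again numerically, by controlling the monopole part of the lapse and hence changing the metric [6].

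The analytic results in [7, 8] concern the parabolic-hyperbolic system on hyperboloidal slices. Chen and Klainerman [9] integrate a different reduction of the constraints outward. They obtain slowly decaying data, and their metric is an unknown. We know of no global existence theorem for the algebraic-hyperbolic system without symmetry.

In this paper such a theorem is proved. It gives strong asymptotic flatness for an open set of Cauchy data, for any spin, with the metric left untouched (Theorem 1). We also determine to first order which perturbations are admissible, and we treat a full neighbourhood of the Kerr Cauchy data by rescaling (Corollaries 1 and 2). Finally, we show that the monopole is not the only obstruction. A dipole mode resonates, and schemes with asymptotically spherical free data cannot give convergent solutions with non-zero linear momentum (Proposition 3).

Three ideas are borrowed. Quadratic terms are used to adjust charges under a positivity condition, as in the obstruction-free gluing of Czimek and Rodnianski [10] and its version with localized bumps by Mao, Oh and Tao [11]. The flux identity of Section 2.4 is a case of the second order identity associated with a Killing field [12]. Our energies contain cross terms of the kind used by Shizuta and Kawashima [13].

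Section 2 recalls the equations and introduces the background and the mass deficit. Section 3 sets up the multipole expansion and the energy estimates. Section 4 contains the results and their proofs, and Section 5 our final remarks. The energy estimates are derived in the Appendix.

## 2 Preliminaries

This section fixes the equations and the background.

### 2.1 The algebraic-hyperbolic equations

Let $\Sigma=[r_0,\infty)\times\mathbb S^2$, with leaves $\mathscr S_r$ and unit normal $n$. We take the flow normal to the leaves and write
$$h=N^2dr^2+\gamma,\qquad K_{ij}=\kappa\,n_in_j+2n_{(i}k_{j)}+Q_{ij}+\tfrac12q\,\gamma_{ij},$$
where $Q$ is trace free. In the notation of [4], $q=\mathbf K$ and $Q=\mathring{\mathbf K}$.

Put $p=\kappa+\frac12q$ and $\widehat K_{AB}=(2N)^{-1}\partial_r\gamma_{AB}$, with trace $\widehat K$. Let $R$ be the scalar curvature of $h$. Where $q\ne0$, the vacuum constraints are equivalent to [1]
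$$\begin{aligned}
\partial_rq&=N\big[(p-q)\widehat K-Q^{AB}\widehat K_{AB}+\operatorname{div}k\big]+2k\cdot dN,\\
\partial_rk&=-N\widehat K\,k+d(Np)-q\,dN-\operatorname{div}(NQ),\\
p&=\frac q4+\frac{2|k|^2+|Q|^2-R}{2q}.
\end{aligned}\tag{2.1}$$
The fields $h$ and $Q$ are free on $\Sigma$, and $(q,k)$ are free on $\mathscr S_{r_0}$.

Let $c=\partial p/\partial q=-\kappa/q$. In the variables $(p,k)$ the principal part reads
$$c^{-1}\partial_rp\simeq N\operatorname{div}k+2N(cq)^{-1}k\cdot dp,\qquad \partial_rk\simeq N\,dp .$$
So, if $\kappa q<0$, the system is symmetrized by the positive form
$$|\delta k|^2+c^{-1}\big(c\,\delta q+2q^{-1}k\cdot\delta k\big)^2.\tag{2.2}$$

We use the standard theory of such systems [14, Ch. 16]. Smooth data have a unique smooth local solution. It continues as long as its $H^3$ norm is bounded and its values stay in a compact part of the hyperbolic region. On a compact interval, a perturbation of a smooth solution that is initially of size $\varepsilon\ll1$ in $H^s$, $s\ge3$, remains $O(\varepsilon)$ in $H^s$.

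### 2.2 Asymptotic flatness

As in [4], data are *strongly asymptotically flat* if, in some Cartesian coordinates,
$$h_{ij}=(1+C/r)\,\delta_{ij}+O(r^{-2}),\qquad K_{ij}=O(r^{-2}).$$
They are *weakly* so if both remainders are $O(r^{-3/2-\delta})$ for some $\delta>0$.

### 2.3 Near Kerr configurations

Let $(h,\bar K)$ be the data on a Kerr–Schild slice of the Kerr spacetime with mass $M>0$ and rotation parameter $a$. The leaves are the level sets of the Boyer–Lindquist radius $r$. Thus
$$h=\delta+2H\,l\otimes l,\qquad H=\frac{Mr^3}{r^4+a^2z^2},$$
where $l$ is a Euclidean unit covector with $l^i\partial_ir=1$. The stationary Killing field has lapse $\alpha=(1+2H)^{-1/2}$ and shift $X^i=2Hl^i/(1+2H)$. With the sign convention of [4],
$$D_{(i}X_{j)}=-\alpha\bar K_{ij},\qquad X^\perp:=h(X,n)>0.\tag{2.3}$$

For $a=0$,
$$N^2=1+\frac{2M}r,\qquad\bar q=-\frac{4M}{r^2N},\qquad\bar\kappa=\frac{2M(1+M/r)}{r^2N^3},\qquad \bar k=0,\quad\bar Q=0 .$$
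For general $a$, the Cartesian components of $h$ and $\bar K$ differ from these by $O(r^{-2})$ and $O(r^{-3})$, and $r=|x|+O(|x|^{-1})$. Each derivative gains a power of $r$. Hence the normal curves approach limiting directions $\nu\in\mathbb S^2$ at the rate $r^{-2}$, and we use $\nu$ as the angular coordinate. The data are strongly asymptotically flat in the coordinates $(r-M)\nu$.

We fix any $r_0>0$ such that $\bar\kappa\bar q<0$ on $\Sigma$. Every $r_0$ qualifies if $a=0$, and every large $r_0$ qualifies for any $a$.

Introduce $t=\log r$, $g=r^{-2}\gamma$ and
$$(u,P)=-\frac{r^2}{4M}(q,p),\qquad w=-\frac r{4M}k,\qquad Z=-\frac{Q}{4M},\qquad\rho=\frac{r^4R}{16M^2},$$
with $k$ and $Q$ covariant. With $\theta=\frac12\operatorname{tr}_gg_t$, and with all operations referring to $g$, (2.1) becomes
$$\begin{aligned}
u_t&=2P+\theta(P-u)-\tfrac12Z\cdot g_t+N\operatorname{div}w+2w\cdot dN,\\
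w_t&=-(1+\theta)w+d(NP)-u\,dN-\operatorname{div}(NZ),\\
P&=\frac u4+\frac{2|w|^2+|Z|^2-\rho}{2u}.
\end{aligned}\tag{2.4}$$
Let $\Omega$ be the unit sphere metric. The background satisfies, with all derivatives,
$$N-1,\quad g-\Omega,\quad\bar u-1,\quad\bar w,\quad\bar P,\quad\bar Z,\quad\rho-\tfrac12\;=\;O(e^{-t}).\tag{2.5}$$
The coefficients of (2.4) therefore converge exponentially to those of the *limit system* on $(\mathbb S^2,\Omega)$,
$$u_t=2P+\operatorname{div}w,\qquad w_t=-w+dP-\operatorname{div}Z,\qquad P=\frac{u^2-1}{4u}+\frac{2|w|^2+|Z|^2}{2u}.\tag{2.6}$$

### 2.4 The spherical solutions and the mass deficit

The spherical solutions of (2.6) are $u^2=1+Ce^t$. If $C>0$, then $q$ decays only as $r^{-3/2}$. If $C<0$, then $q$ vanishes at a finite radius. The term $2|w|^2+|Z|^2$ is non-negative, which suggests that only the second behaviour can be corrected.

The quantity which separates the two cases is the following. For $\delta K=K-\bar K$ define the *mass deficit*
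$$\mathcal M(r)=\frac1{8\pi}\int_{\mathscr S_r}\big(X^\perp\delta q-\delta k(X)\big)\,dA .$$
At $r_0$ this is a linear functional $\mathcal M[\psi]$ of the Cauchy perturbation $\psi=(\delta q,\delta k)$. For $a=0$ it is minus the linearized Hawking mass.

**Lemma 1.** *Let $K$ solve the constraints for the metric $h$, with $\lambda=q/\bar q>0$. Then*
$$\frac{d\mathcal M}{dr}=-\frac1{16\pi}\int_{\mathscr S_r}\frac{\alpha N}\lambda\Big(2|k-\lambda\bar k|^2+|Q-\lambda\bar Q|^2-(\lambda-1)^2R\Big)dA.\tag{2.7}$$

*Proof.* Let $\mathcal B(K,K')=K\cdot K'-\operatorname{tr}K\operatorname{tr}K'$. The Hamiltonian constraint says that $\mathcal B(K,K)=\mathcal B(\bar K,\bar K)=R$. The tensor $\delta\pi=\delta K-(\operatorname{tr}\delta K)h$ is divergence free, so (2.3) gives
$$D^i(\delta\pi_{ij}X^j)=-\alpha\,\mathcal B(\delta K,\bar K)=\tfrac12\alpha\,\mathcal B(\delta K,\delta K).$$
The flux of $\delta\pi_{ij}X^j$ through $\mathscr S_r$ is $-8\pi\mathcal M(r)$. The $q$-component of $K-\lambda\bar K$ vanishes, whence
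$$2|k-\lambda\bar k|^2+|Q-\lambda\bar Q|^2=\mathcal B(K-\lambda\bar K,K-\lambda\bar K)=(\lambda-1)^2R+\lambda\,\mathcal B(\delta K,\delta K).$$
The divergence theorem completes the proof. ∎

## 3 The analytic setup

From now on $\operatorname{div}$, $\nabla$, $\Delta$, the mean value $\langle\cdot\rangle$ and the Sobolev norms $\|\cdot\|_j$ refer to $\Omega$.

### 3.1 Multipole expansion

Let $V=(v,W)$ consist of a function and a one-form. Write $W=d\varphi+{*d\varphi'}$, with potentials of mean zero, and call the two terms even and odd. We use the following notation:

- $v_0=\langle v\rangle$ and $V^\perp=(v-v_0,W)$;
- $v_1\cdot\nu$ and $\varphi_1\cdot\nu$ are the $\ell=1$ parts of $v$ and $\varphi$;
- $\Pi$ is the projection onto the modes $\ell\ge2$.

The divergence maps trace free symmetric tensors bijectively onto one-forms with $\ell\ge2$. So there is an operator $\mathcal D$, with trace free symmetric values, such that
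$$\operatorname{div}\mathcal DW=\Pi W,\qquad\|\mathcal DW\|_{j+1}\le C\|W\|_j .$$

For $0\le f\le1$ let
$$\mathcal T_fV=\big(v+\operatorname{div}W,\;-W-f\,\Pi W+\tfrac12dv\big).$$
Then $\mathcal T_0$ is the linearization of (2.6) at $(u,w)=(1,0)$, with $Z=0$. Its monopole grows as $e^t$. Its even modes with $\ell\ge2$ have exponents $z$ given by $z^2=1-\frac12\ell(\ell+1)$, so they oscillate without damping. In the even dipole,
$$\mathbf p:=v_1-2\varphi_1$$
is conserved and $\partial_t\varphi_1=\frac12\mathbf p$. If $\mathbf p\neq0$, this produces a term $r^{-2}\log r$ in the linearized extrinsic curvature. All three effects have to be controlled.

### 3.2 The non-linear perturbative form of the equations

Deviations from the background will satisfy equations of the form
$$V_t=\mathcal T_{f(t)}V+\mathcal A\cdot\nabla V+G,\tag{3.1}$$
where $\mathcal A$ is a small matrix field. The principal part is symmetrized by the form $\Theta$ obtained from (2.2), whose limiting background value is $\Theta_0=\operatorname{diag}(\frac12,1)$.

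**Lemma 2.** *Let $j\ge3$, and let $V$ be a smooth solution of (3.1). Assume that*
$$\|\mathcal A\|_j+\|\Theta-\Theta_0\|_{C^1}+\|\Theta_t\|_{C^0}\le\eta,$$
*with $\eta$ small enough. Then there are energies $\mathcal E_0,\mathcal E_1$, both uniformly equivalent to $\|V^\perp\|_j^2$, such that, with $\mathcal R_i=C\eta\,\mathcal E_i+C\mathcal E_i^{1/2}\|G^\perp\|_j$,*
$$\begin{aligned}
\partial_t\mathcal E_0&\le\tfrac14\mathcal E_0+\mathcal R_0&&\text{if }f=0,\\
\partial_t\mathcal E_1&\le-\mathcal E_1+C(|v_1|^2+|\varphi_1|^2)+\mathcal R_1&&\text{if }f=1,\\
\partial_t\mathcal E_1&\le C\mathcal E_1+\mathcal R_1&&\text{if }0\le f\le1 .
\end{aligned}$$

The proof is given in the Appendix.

## 4 Results based on non-linear perturbations

We measure the deviation of $q$ from the background by
$$\mathcal Q=\int_\Sigma\alpha\,\lambda^{-1}(\lambda-1)^2|R|\,dV .$$

**Theorem 1.** *Fix $M,a,r_0$ as in Section 2.3 and an integer $s\ge4$. There are constants $\varepsilon_0,C_0,C>0$ with the following property. Let $(\bar q,\bar k)+\psi$ be smooth Cauchy data on $\mathscr S_{r_0}$ with*
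$$0<\varepsilon:=\|\psi\|_s\le\varepsilon_0,\qquad\mathcal M[\psi]\ge C_0\,\varepsilon^2.\tag{4.1}$$
*Keep the Kerr metric $h$ and choose $Q$ by the rule of Section 4.2. Then (2.1) has a smooth solution on all of $\Sigma$, with $\kappa q<0$ everywhere, and*
$$|\partial^j(K-\bar K)|\le C\varepsilon^{1/6}r^{-2-j}\quad(0\le j\le s-2),\qquad\mathcal Q\le C\varepsilon^{4/3}.$$
*In particular, $(h,K)$ is a strongly asymptotically flat vacuum data set. Moreover, $r^2K_{ij}$ converges uniformly as $r\to\infty$, and $Q=\bar Q$ for $r\le C^{-1}\varepsilon^{-2/3}$.*

The proof has two stages. First the free data of Kerr are used until the monopole dominates the perturbation. Then $Q$ is altered so that the monopole and the dipole are held in place while the other modes are damped.

### 4.1 Strictly near Kerr configurations

In this subsection $Z=\bar Z$ and $V=(u-\bar u,w-\bar w)$. Put $m=\mathcal M/4M^2$, and let $m_0$ be its initial value. Note that $m_0\le C\varepsilon$.

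**Proposition 1.** *Assume (4.1), with $C_0$ large and $\varepsilon_0$ small, and let $\sigma=\varepsilon^{1/3}$. The solution exists, with $\kappa q<0$, up to a first time $T$ at which $v_0=-\sigma$. It satisfies*
$$\|V(t)\|_s\le C(m_0e^t+\varepsilon e^{t/4})\quad(t\le T),\qquad\tfrac14\sigma\le m_0e^T\le4\sigma,\qquad\|V^\perp(T)\|_s\le C\varepsilon^{1/2}.$$

*Proof.* We have $X^\perp=2M/r+O(r^{-2})$, and the tangential part of $X$ has length $O(r^{-2})$. Together with Lemma 1 this gives, for small $V$,
$$|v_0+e^tm|\le Ce^{-t}\|V\|_0,\qquad|\partial_tm|\le Ce^{-t}\|V\|_0^2.\tag{4.2}$$

Subtracting the background equations from (2.4) yields (3.1) with $f=0$. By (2.5), the hypothesis of Lemma 2 holds with $j=s$ and $\eta=C(\|V\|_s+e^{-t})$.

The source splits as $G=G_\infty(V)+G_1$, with $\|G_1\|_s\le Ce^{-t}\|V\|_s$. Here $G_\infty=(2P-v,0)$, with $P$ taken from (2.6) at $(u,w,Z)=(1+v,W,0)$. This function vanishes quadratically at $V=0$, and $G_\infty(v_0,0)$ is a pure monopole. Hence
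$$\|G^\perp\|_s\le C\|V\|_s\|V^\perp\|_s+Ce^{-t}\|V\|_s .$$
It follows from Lemma 2 and (4.2) that there are $T_1$ and $\delta_1>0$ such that, when $t\ge T_1$ and $\|V\|_s\le\delta_1$, the system is hyperbolic and
$$\|V\|_s\le C\big(e^t|m|+\mathcal E_0^{1/2}\big),\qquad\partial_t\mathcal E_0\le\tfrac12\mathcal E_0+Cm^2.\tag{4.3}$$

Up to $T_1$ the standard theory gives $\|V\|_s\le C\varepsilon$, and then (4.2) gives $|m-m_0|\le C\varepsilon^2$. Define $T_2$ by $m_0e^{T_2}=4\sigma$. For small $\varepsilon$ and $C_0\ge1$ we have $T_2>T_1$ and $e^{T_2}\le C\varepsilon^{-2}$.

Suppose that $\frac12m_0\le m\le2m_0$ and $\|V\|_s\le\delta_1$ on an initial segment of $[T_1,T_2]$. There (4.3) implies
$$\mathcal E_0\le C\varepsilon^2e^{t/2},\qquad\|V\|_s\le C(m_0e^t+\varepsilon e^{t/4})\le C(\sigma+\varepsilon^{1/2}).$$
Inserting this in (4.2) gives
$$|m-m_0|\le C(m_0^2e^t+\varepsilon^2)\le C(\sigma m_0+\varepsilon^2).$$
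These constants do not depend on $C_0$. For $C_0$ large and $\varepsilon$ small we obtain $|m-m_0|\le\frac14m_0$ and $\|V\|_s\le\frac12\delta_1$. By continuity, all these bounds hold up to $T_2$.

Now (4.2) reads $v_0=-e^tm+O(\varepsilon)$. Thus $v_0(T_2)<-\sigma$, so $T$ exists, and it satisfies the stated bounds. Finally, $\mathcal E_0(T)\le C\varepsilon^2e^{T_2/2}\le C\varepsilon$. ∎

### 4.2 Modifying the free data

Let $e_1,\dots,e_4\in\mathbb S^2$ be the vertices of a regular tetrahedron. Then
$$\sum_be_b=0,\qquad\sum_be_b\otimes e_b=\tfrac43\,\mathrm{Id}.$$
Choose non-zero smooth functions $F_b=F(\nu\cdot e_b)$ supported in the caps of angular radius $\pi/4$ about these points. The caps are disjoint. Define
$$\zeta_b={*\big(\nabla^2F_b-\tfrac12\Delta F_b\,\Omega\big)},\qquad\omega_b=\operatorname{div}\zeta_b=\tfrac12{*d(\Delta+2)F_b}.$$
Both are non-zero, and $\operatorname{div}\omega_b=0$.

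For $\xi\in\mathbb R^4$ write $\omega[\xi]=\sum\xi_b\omega_b$ and $\zeta[\xi]=\sum\xi_b\zeta_b$. For a curve $\xi(t)$, with derivative $\dot\xi$, put
$$S=2|\omega[\xi]|^2+|\zeta[\xi+\dot\xi]|^2 .$$
The supports are disjoint, and each summand is symmetric about its axis $e_b$. Therefore the monopole and dipole coefficients of $S$ are
$$S_0=\sum_b\big(A_0\xi_b^2+B_0(\xi_b+\dot\xi_b)^2\big),\qquad S_1=\sum_b\big(A_1\xi_b^2+B_1(\xi_b+\dot\xi_b)^2\big)e_b.\tag{4.4}$$
The constants $A_0,B_0,A_1,B_1$ are positive, the last two because $\nu\cdot e_b>0$ on the cap.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define $\xi_*>0$, $v_*$ and $\Gamma$ by
$$S_*(t)=4\xi_*^2\big(A_0\chi^2+B_0(\chi+\chi')^2\big),\qquad\int_0^\infty e^{-t}S_*\,dt=1,$$
$$v_*=-4\xi_*^2(A_0+B_0),\qquad\Gamma=\frac1{\xi_*B_0}.$$

**The rule.** Let $\sigma$ and $T$ be as in Proposition 1, and put $\tau=\sqrt\sigma$. For $t\le T$ take $Z=\bar Z$ and $\xi=0$. For $t\ge T$ redefine $V=(v,W)$ by
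$$u=\bar u+\sigma v,\qquad w=\bar w+\tau\,\omega[\xi]+\sigma W,\tag{4.5}$$
and set
$$Z=\bar Z+\big\{\sigma\chi(t-T)\,\mathcal DW-\tau\,\zeta[\xi+\dot\xi]\big\}^{\rm TF},\tag{4.6}$$
$$\dot\xi_b=\xi_*\chi'(t-T)-\Gamma\,\chi(t-T-1)\big(v_0-v_*+\varphi_1\cdot e_b\big).\tag{4.7}$$
Here TF denotes the trace free part with respect to $g$.

The rule uses only the current leaf and the four auxiliary variables $\xi_b$, and it is smooth across $t=T$. Since $\mathcal D$ gains a derivative, $Z$ and $\nabla Z$ are of order at most zero in the unknowns. The principal part of (2.4) is thus unchanged.

The usual iteration and continuation arguments therefore apply to the coupled system (2.4), (4.5)–(4.7). Indeed, they need only that $(V,\xi)\mapsto Z$ is Lipschitz from $H^j\times\mathbb R^4$ to $H^{j+1}$, which holds for every $j$ because the map is affine.

### 4.3 Global existence

In the next statement $\sigma$ and $T$ are arbitrary parameters.

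**Proposition 2.** *There are $\eta_0,C>0$ such that the following holds. Let smooth data be given at $t=T$, with $\xi(T)=0$ and*
$$\eta:=\tau+e^{-T}/\sigma+\|V(T)-(-1,0)\|_s\le\eta_0 .$$
*Then (2.4), (4.5)–(4.7) has a smooth solution for all $t\ge T$, with $\kappa q<0$ and*
$$\|V\|_s+|\xi|\le C,\qquad|\mathbf p(t)-\mathbf p(T)|\le Ce^{-T}/\sigma .$$
*As $t\to\infty$, $\xi$ converges and $V$ converges in $H^{s-1}$.*

*Proof.* Assume that $\|V\|_s+|\xi|\le\Lambda$ on an interval starting at $T$. Constants $C_\Lambda$ may depend on $\Lambda$, while constants $C$ do not. Neither depends on $\sigma$ or $T$. We take $\eta_0$ small in terms of $\Lambda$.

*Step 1: the equations.* Insert (4.5) and (4.6) in the limit system, whose background is $(\bar u,\bar w,\bar Z)=(1,0,0)$. The terms linear in $\tau$ cancel, because $\operatorname{div}\omega[\xi]=0$ and $\operatorname{div}\zeta[\xi+\dot\xi]=\omega[\xi+\dot\xi]$. What remains is
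$$v_t=2P/\sigma+\operatorname{div}W,\qquad W_t=-W-\chi\,\Pi W+dP/\sigma,$$
where $\chi=\chi(t-T)$ and
$$\frac P\sigma=\frac{v(2+\sigma v)}{4(1+\sigma v)}+\frac{2|\omega[\xi]+\tau W|^2+|\zeta[\xi+\dot\xi]-\tau\chi\mathcal DW|^2}{2(1+\sigma v)}=:\frac{v+S}2+\tau\mathcal N .$$
The function $\mathcal N$ is smooth in $\tau$ and in the pointwise values of $v$, $W$, $\chi\mathcal DW$, $\omega[\xi]$ and $\zeta[\xi+\dot\xi]$.

By (2.5), the full system is therefore
$$V_t=\mathcal T_\chi V+(S,\tfrac12dS)+\tau(2\mathcal N,d\mathcal N)+\mathcal A_1\cdot\nabla V+G_1,\tag{4.8}$$
with $\|\mathcal A_1\|_s\le C_\Lambda e^{-t}$ and $\|G_1\|_s\le C_\Lambda e^{-t}/\sigma$. The $t$-derivatives of $\mathcal A_1$ and $G_1$ obey the same bounds in $H^{s-1}$.

We move the terms of $\tau\,d\mathcal N$ that contain $\nabla V$ into the principal part. Then (4.8) takes the form (3.1), with
$$\|G-(S,\tfrac12dS)\|_s\le C_\Lambda\eta .$$
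The equations bound $\|V_t\|_{s-1}$, $\dot\xi$ and $\ddot\xi$ by $C_\Lambda$. The fields $(u-1,w,Z)$ and their first derivatives are thus $O(C_\Lambda\eta)$. Consequently $c=\frac12+O(C_\Lambda\eta)$, so the system is hyperbolic, and the hypothesis of Lemma 2 holds with $C_\Lambda\eta$ in place of $\eta$.

*Step 2: the monopole and the even dipole.* Let $\mathcal N_1$ be the dipole coefficient of $\mathcal N$. The $\ell=1$ part of (4.8) gives
$$\begin{aligned}
\dot v_1&=v_1-2\varphi_1+S_1+2\tau\mathcal N_1+O(C_\Lambda e^{-t}/\sigma),\\
\dot\varphi_1&=-\varphi_1+\tfrac12(v_1+S_1)+\tau\mathcal N_1+O(C_\Lambda e^{-t}/\sigma).
\end{aligned}$$
The non-linear terms cancel in $\dot{\mathbf p}=\dot v_1-2\dot\varphi_1$. Hence
$$|\dot{\mathbf p}|\le C_\Lambda e^{-t}/\sigma,\qquad|\mathbf p|\le C_\Lambda\eta.\tag{4.9}$$
So $Y=(v_0,\varphi_1,\xi)\in\mathbb R^8$ satisfies (4.7) together with
$$\dot v_0=v_0+S_0+O(C_\Lambda\eta),\qquad\dot\varphi_1=\tfrac12S_1+O(C_\Lambda\eta).\tag{4.10}$$

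Without the error terms this is a closed system of ordinary differential equations. It has the solution $Y_*$ given by
$$\xi_b=\xi_*\chi(t-T),\qquad\varphi_1=0,\qquad v_0=-\int_t^\infty e^{t-t'}S_*(t'-T)\,dt'.$$
Indeed, $S_1=0$ because $\sum e_b=0$. Also $v_0=v_*$ for $t\ge T+1$, so the last term of (4.7) vanishes. The choice of $\xi_*$ gives $v_0(T)=-1$.

For $t\ge T+2$ the system is autonomous and $Y_*$ is an equilibrium. To linearize it, put $y_0=\sum\delta\xi_b$ and $y_1=\sum\delta\xi_b\,e_b$, which together determine $\delta\xi$. From (4.4) and (4.7),
$$\begin{aligned}
\delta\dot v_0&=\delta v_0+2\xi_*\big[(A_0+B_0)y_0+B_0\dot y_0\big],&\dot y_0&=-4\Gamma\,\delta v_0,\\
\delta\dot\varphi_1&=\xi_*\big[(A_1+B_1)y_1+B_1\dot y_1\big],&\dot y_1&=-\tfrac43\Gamma\,\delta\varphi_1 .
\end{aligned}$$
The characteristic polynomials are
$$z^2+7z+\frac{8(A_0+B_0)}{B_0},\qquad z^2+\frac{4}{3B_0}\big(B_1z+A_1+B_1\big).$$
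Their coefficients are positive. So the linearization $\mathcal J$ has all its eigenvalues in the left half plane, and it admits a positive definite quadratic Lyapunov function $\mathcal H$.

Use continuous dependence on $[T,T+2]$ and the function $\mathcal H$ afterwards. This shows that $|Y-Y_*|\le C_\Lambda\eta$. With (4.9) we obtain
$$|v_0|+|v_1|+|\varphi_1|+|\xi|+|\dot\xi|\le C.\tag{4.11}$$

*Step 3: the remaining modes.* By (4.11), $\|G\|_s\le C$. Lemma 2 with $j=s$ now gives
$$\partial_t\mathcal E_1\le C\mathcal E_1+C\ \text{ on }[T,T+1],\qquad\partial_t\mathcal E_1\le-\tfrac12\mathcal E_1+C\ \text{ for }t\ge T+1 .$$
Since $\mathcal E_1(T)\le C$, it follows that $\|V\|_s+|\xi|\le C_*$, with $C_*\geq 1$ independent of $\Lambda$. Choose $\Lambda$ larger than $2C_*$ and the initial norm, and then fix $\eta_0$. The assumed bound is strictly improved, so the solution is global. The estimate for $\mathbf p$ follows from (4.9).

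*Step 4: convergence.* For $t\ge T+2$, differentiate (4.8) in $t$. Then $\dot V$ satisfies (3.1) with $f=1$, with the same $\mathcal A$ and $\Theta$, and with a source $G'$ obeying
$$\|G'\|_{s-1}\le C|\dot Y|+C\eta\|\dot V\|_{s-1}+Ce^{-t}/\sigma .$$
Here we used that, by (4.7), $\ddot\xi$ is linear in $\dot Y$. Projecting onto the low modes and using (4.9) gives
$$|\ddot Y-\mathcal J\dot Y|\le C\eta\big(|\dot Y|+\|\dot V\|_{s-1}\big)+Ce^{-t}/\sigma,\qquad|\dot v_1|\le C|\dot Y|+Ce^{-t}/\sigma .$$

Apply Lemma 2 to $\dot V$ with $j=s-1\ge3$, and put $\mathcal F=\mathcal E_1+C_1\mathcal H(\dot Y)$. Taking first $C_1$ large and then $\eta_0$ small, we get
$$\partial_t\mathcal F\le-C^{-1}\mathcal F+Ce^{-2t}/\sigma^2 .$$
So $\|\dot V\|_{s-1}$ and $|\dot Y|$ decay exponentially, which proves convergence. ∎

*Proof of Theorem 1.* Apply Proposition 1. It gives $e^{-T}\le4m_0/\sigma\le C\varepsilon^{2/3}$. In the variables (4.5) it also gives $\|V(T)-(-1,0)\|_s\le C\varepsilon^{1/2}/\sigma$. Hence $\eta\le C\varepsilon^{1/6}$, and Proposition 2 applies.

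In both stages the deviations of $(u,w,P,Z)$ from the background are $O(\varepsilon^{1/6})$ in $H^s$. By the equations, their $j$-th $t$-derivatives are $O(\varepsilon^{1/6})$ in $H^{s-j}$ for $j\le s-2$. The Cartesian components of $K$ are $r^{-2}$ times linear combinations of $u,w,P,Z$, whose coefficients converge and have bounded derivatives. Sobolev embedding gives the pointwise estimates and the convergence of $r^2K_{ij}$.

Finally, $R=O(r^{-4})$, and $\|u-\bar u\|_0\le C\sigma$ for $t\ge T$. Therefore
$$\mathcal Q\le C\int e^{-t}\|u-\bar u\|_0^2\,dt\le C\big(m_0^2e^T+\varepsilon^2+\sigma^2e^{-T}\big)\le C(\sigma m_0+\varepsilon^2)\le C\varepsilon^{4/3}.\qquad∎$$

### 4.4 The role of the sign condition

**Corollary 1.** *Let $\psi$ be smooth, with $\mathcal M[\psi]\ne0$. The following are equivalent.*

1. *$\mathcal M[\psi]>0$.*
2. *For all small $\varepsilon>0$ there is a choice of $Q$ for which (2.1), with the metric $h$ and the Cauchy perturbation $\varepsilon\psi$, has a global solution with $K=o(r^{-1})$, and these solutions satisfy $\mathcal Q=o(\varepsilon)$.*

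*Proof.* If $\mathcal M[\psi]>0$, then $\varepsilon\psi$ satisfies (4.1) for small $\varepsilon$, and Theorem 1 gives the second statement.

Conversely, $K=o(r^{-1})$ implies $\mathcal M(r)\to0$. Integrating (2.7) then gives $16\pi\varepsilon\,\mathcal M[\psi]\ge-\mathcal Q=o(\varepsilon)$. ∎

Thus, within the class $\mathcal Q=o(\varepsilon)$, no other choice of $Q$ can handle a direction of negative deficit, even if only weak asymptotic flatness is required. Such directions become admissible once the metric may be rescaled.

**Corollary 2.** *Every smooth Cauchy datum $(q,k)=(\bar q,\bar k)+\psi$, with $\varepsilon=\|\psi\|_s$ small enough, extends to a global, hyperbolic and strongly asymptotically flat solution of (2.1) with the metric $\mu^2h$, for a constant $\mu=1-O(\varepsilon)$. This is the Kerr–Schild three-metric with parameters $(\mu M,\mu a)$.*

*Proof.* We may assume $\varepsilon>0$. Since $X^\perp>0$ and $\bar q<0$, we have $\mathcal M[(-\bar q,0)]>0$.

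Put $\mu=1-C_1\varepsilon$. The datum $(\mu q,k)$ deviates from the background by
$$\psi'=\psi+C_1\varepsilon\,(-\bar q,0)+O(\varepsilon^2).$$
For a large fixed $C_1$ we get $\mathcal M[\psi']\ge\varepsilon$ and $\|\psi'\|_s\le C\varepsilon$. Theorem 1 then yields a solution $(h,K')$. The pair $(\mu^2h,\mu K')$ also solves the constraints, and its Cauchy data are $(q,k)$. ∎

### 4.5 The role of the dipole

In the variables of Section 2.3 the ADM linear momentum is
$$\mathbf P_{\rm ADM}=\lim_{t\to\infty}\frac M{2\pi}\int_{\mathbb S^2}(u+\operatorname{div}w)\,\nu\,d\Omega.\tag{4.12}$$
The next statement shows what is lost if the free data become spherically symmetric at infinity, as one expects when only a monopole part of them is altered.

**Proposition 3.** *Consider (2.4) with arbitrary free data for which $N\to1$, $g\to\Omega$, $g_t\to0$, $Z\to0$ and $\rho\to\rho_\infty=\mathrm{const}$ in $C^1(\mathbb S^2)$. Suppose that $(u,w)$ converges in $C^1$, and that the hyperbolicity condition $u(u-2P)>0$ holds in the limit. Then $\mathbf P_{\rm ADM}=0$.*

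*Proof.* The right hand sides of the two evolution equations converge, and their limits must vanish. So in the limit $w=dP$ and $(\Delta+2)P=0$, which means that $P$ is linear in $\nu$. The algebraic equation becomes
$$(u-2P)^2=4P^2-4|dP|^2+2\rho_\infty .$$
The right hand side is even under $\nu\mapsto-\nu$. Since $u-2P$ has a fixed sign, it is even as well. As $u+\operatorname{div}w=u-2P$, the integral (4.12) vanishes. ∎

The rule of Section 4.2 has no such restriction. For its solutions (4.12) equals $\frac23M\sigma\lim\mathbf p$. Fix a small $\sigma$ and a small $\mathbf p(T)\ne0$, and start on a sufficiently large sphere $r=e^T$. Proposition 2 then gives solutions with the Kerr metric, with convergent $r^2K_{ij}$, and with $\mathbf P_{\rm ADM}\ne0$.

## 5 Final remarks

The algebraic-hyperbolic system produces strongly asymptotically flat data from an open set of near Kerr Cauchy data, with no change of the metric and hence of the ADM energy. One term in $Q$ damps the higher multipoles. Four odd parity bumps, acting quadratically through the Hamiltonian constraint, stabilize the monopole and the dipole. This quadratic source is non-negative, which is the origin of the sign condition.

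The results have some limitations. They are perturbative, and $\varepsilon_0$ depends on the number of derivatives controlled. No Regge–Teitelboim parity condition is claimed for the limit of $r^2K_{ij}$. The necessity of the sign condition is proved only in the class of Corollary 1. The rule has not been tested numerically.

## Appendix: The energy estimates

We prove Lemma 2. For $V$ with $v_0=0$ define
$$E_0(V)=\int\Big(\tfrac12v^2+|W|^2-2\cdot\tfrac{63}{65}\,v\varphi\Big),\qquad E_1(V)=\int\Big(\tfrac12v^2+|W|^2-3\,v\,\Pi\varphi\Big).$$
On a normalized even mode with $L=\ell(\ell+1)$, each of these has the form
$$E=\tfrac12v^2+L\varphi^2-2\beta v\varphi,\qquad 2\beta^2<L .$$
Both are therefore equivalent to $\|V\|_0^2$.

**The linear flow.** Under $V_t=\mathcal T_fV$ the odd part of $\int|W|^2$ decays at least as fast as $e^{-2t}$. An even mode obeys
$$\dot v=v-L\varphi,\qquad\dot\varphi=-(1+f)\varphi+\tfrac12v,$$
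where $f$ is replaced by $0$ if $\ell=1$. Hence
$$\dot E=(1-\beta)v^2-2(1+f-\beta)L\varphi^2+2\beta f\,v\varphi.\tag{A.1}$$

Let $f=0$ and $\beta=63/65$, and put $x=v/\sqrt2$, $y=\sqrt L\,\varphi$. Then $\dot E=\frac4{65}(x^2-y^2)$. On the other hand, $L\ge2$ and the Cauchy–Schwarz inequality give
$$E\ge x^2+y^2-2\beta|xy|\ge\sqrt{1-\beta^2}\,|x^2-y^2|=\tfrac{16}{65}|x^2-y^2| .$$
Thus $\dot E_0\le\frac14E_0$.

For $f=1$, $\beta=3/2$ and $\ell\ge2$, (A.1) is exactly $\dot E=-E$. Thus $\dot E_1\le-E_1+C(|v_1|^2+|\varphi_1|^2)$. For any $f\in[0,1]$, (A.1) gives $\dot E_1\le CE_1$.

**The full equation.** Let $\mathcal L_1,\mathcal L_2,\mathcal L_3$ be the Lie derivatives along the rotation fields, and write $V_I=\mathcal L^IV$. Define
$$\mathcal E_i=\sum_{1\le|I|\le j}\Big(E_i(V_I)+\int(\Theta-\Theta_0)(V_I,V_I)\Big).$$
The operator $-\sum\mathcal L_b^2$ acts as $\ell(\ell+1)$ on functions and on one-forms. So $\mathcal E_i$ is equivalent to $\|V^\perp\|_j^2$ for small $\eta$.

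The rotations commute with $\nabla$ and with $\mathcal T_f$. Hence $V_I$ satisfies (3.1) with the source
$$G_I=\mathcal L^IG+[\mathcal L^I,\mathcal A]\cdot\nabla V .$$
Since $\nabla V=\nabla V^\perp$ and $H^3\subset C^1$, the Moser commutator estimate gives
$$\|G_I\|_0\le C\|G^\perp\|_j+C\eta\|V^\perp\|_j .$$

We compare $\partial_t\mathcal E_i$ with the sum of the derivatives of $E_i(V_I)$ along the linear flow. There are four kinds of additional terms.

1. In $\partial_t\int\Theta(V_I,V_I)$ the first order terms are symmetric. Integration by parts bounds them by $C\eta\|V_I\|_0^2$, because for $\Theta=\Theta_0$ and $\mathcal A=0$ their coefficients are parallel.
2. The term containing $\Theta_t$, and the change in the terms of order zero, obey the same bound.
3. The map $W\mapsto\varphi$ gains one derivative. So $\mathcal A\cdot\nabla V_I$ contributes to the derivative of the cross term at most $C\|\mathcal A\cdot\nabla V_I\|_{-1}\|V_I\|_0\le C\eta\|V_I\|_0^2$.
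4. The source contributes at most $C\|G_I\|_0\|V_I\|_0$.

Their sum over $I$ is bounded by $\mathcal R_i$. The three inequalities for the linear flow now give Lemma 2. ∎

## References

[1] I. Rácz, *Constraints as evolutionary systems*, Class. Quantum Grav. **33** (2016) 015014.

[2] I. Rácz, J. Winicour, *Black hole initial data without elliptic equations*, Phys. Rev. D **91** (2015) 124013.

[3] F. Beyer, L. Escobar, J. Frauendiener, *Asymptotics of solutions of a hyperbolic formulation of the constraint equations*, arXiv:1706.06700.

[4] K. Csukás, I. Rácz, *Numerical investigations of the asymptotics of solutions to the evolutionary form of the constraints*, arXiv:1911.02900.

[5] F. Beyer, J. Frauendiener, J. Ritchie, *Asymptotically flat vacuum initial data sets from a modified parabolic-hyperbolic formulation of the Einstein vacuum constraint equations*, arXiv:2002.06759.

[6] K. Csukás, I. Rácz, *Is it possible to construct asymptotically flat initial data using the evolutionary forms of the constraints?*, Phys. Rev. D **107** (2023) 084013.

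[7] F. Beyer, J. Ritchie, *Asymptotically hyperboloidal initial data sets from a parabolic-hyperbolic formulation of the Einstein vacuum constraints*, arXiv:2104.10290.

[8] K. Csukás, J. Östör, I. Rácz, *Hyperboloidal initial data with prescribed asymptotic charges*, arXiv:2610.33266.

[9] X. Chen, S. Klainerman, *Forward construction of vacuum initial data with borderline decay*, arXiv:2606.08716.

[10] S. Czimek, I. Rodnianski, *Obstruction-free gluing for the Einstein equations*, arXiv:2210.09663.

[11] Y. Mao, S.-J. Oh, Z. Tao, *Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties*, arXiv:2308.13031.

[12] V. Moncrief, *Space-time symmetries and linearization stability of the Einstein equations. II*, J. Math. Phys. **17** (1976) 1893.

[13] Y. Shizuta, S. Kawashima, *Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation*, Hokkaido Math. J. **14** (1985) 249.

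[14] M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.
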